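\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Eul}{\widehat{\chi}}
\newcommand{\HFred}{HF^+_{\mathrm{red}}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{Computational hardness of Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Heegaard Floer homology $HF^+$ of rational homology
three-spheres cannot be computed in polynomial time unless
$\mathrm{P}=\mathrm{NP}$. The Euler characteristic of the reduced group
in a given $\SpinC$ structure is \#P-hard, and the correction term and
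the reduced rank are NP-hard already for the Brieskorn spheres
$\Sigma(p,q,r)$.
\end{abstract}
\maketitle

\section{Introduction}

Heegaard Floer homology was defined in \cite{OSdisk} by counting
holomorphic disks. It can now be computed by the algorithms of
\cite{SaW}, \cite{LOT} and \cite{MOT}, but none of these is known to run
in polynomial time. To our knowledge it has been an open problem whether
a polynomial algorithm exists for rational homology spheres.

For Khovanov homology the corresponding question is answered by the Euler
characteristic, since the Jones polynomial is \#P-hard \cite{JVW}. The
Euler characteristic of $\widehat{HF}$ is only the order of $H_1$. The
one lower bound we know in Heegaard Floer theory concerns knots in
arbitrary three-manifolds, and comes from genus detection and the
NP-hardness of the genus \cite{AHT}. Even for $\Sigma(p,q,r)$ the
situation has been unclear. N\'emethi's algorithm \cite{Nem}, \cite{CK}
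is polynomial in $pqr$, hence exponential in the length of the input. The
Casson invariant has a closed formula, while formulas for the correction
term have been found only for special families, as in \cite{BN},
\cite{KS}.

In this paper we settle the problem with the help of the renormalized
Euler characteristic $\Eul=\chi(\HFred)-d/2$. Rustamov \cite{Rus} proved,
by a surgery formula, that $\Eul$ is the Turaev torsion normalized by the
Casson--Walker invariant. We use his identity in two ways. First we keep
$d$ fixed and encode a counting problem in the torsion; this shows that
$\chi(\HFred(Y,\spinc))$ is \#P-hard for triangulated manifolds. For
Brieskorn spheres, on the other hand, $\Eul$ is easy, so its two terms
are equally hard. We prove that both are NP-hard. These manifolds have
Heegaard genus two, which cannot be lowered, because lens spaces are
handled in polynomial time by the recursion of \cite{OSabs}. We make no
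claim about the total rank of $\widehat{HF}$ or about recognizing
L-spaces.

The closest earlier work we know is on minimizing the number of lattice
points in a moving polytope, which was shown to be NP-hard in \cite{EH}
and, by means of continued fractions, in \cite{NP}. The auxiliary problem
in Lemma~\ref{gap} is a version of the shortest path problem in circulant
graphs \cite{Cai}, and Lemma~\ref{saw} is a form of a classical estimate
\cite{Ost}.

Section 2 collects the facts that we need. The theorems are stated in
Section 3, together with the shorter proofs. The theorem on Brieskorn
spheres is proved in Section 4.

\section{Preliminaries}

\noindent{\bf Euler characteristic and torsion}\quad Let $Y$ be a
rational homology sphere and $\spinc$ a $\SpinC$ structure on it. The
correction term $d(Y,\spinc)$ is invariant under homology cobordism and
changes sign with the orientation \cite{OSabs}. Let $\tau$ denote the
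Turaev torsion function and $\lambda$ the Casson--Walker invariant, with
$\lambda(\Sigma(2,3,5))=-1$. By \cite[Theorem 3.4]{Rus},
\begin{equation}\label{key}
\chi(\HFred(Y,\spinc))-\tfrac12 d(Y,\spinc)=\lambda(Y)-\tau(Y,\spinc),
\end{equation}
and both sides equal the Seiberg--Witten invariant. For integral homology
spheres the right side is $\lambda(Y)$, and this case is due to
Ozsv\'ath and Szab\'o \cite{OSabs}.

Suppose that $H=H_1(Y;\Z)$ has odd order $N$, and let $\spinc_0$ be the
spin structure. Write $H$ multiplicatively and put
$$\Tor(Y)=\sum_{h\in H}\tau(Y,\spinc_0+h)\,h,\qquad
\nu=\frac1N\sum_{h\in H}h .$$
The element $\Tor(Y)\in\Q[H]$ is symmetric under $h\mapsto h^{-1}$, and
it represents the maximal abelian Reidemeister torsion, which is defined
up to $\pm H$; see \cite{Tur}, \cite{Nic}. If $x$ and $hx$ are both
symmetric then $h^2x=x$, so $hx=x$. Hence the usual formulas for the
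torsion hold up to sign once they are written symmetrically. We need two
of them.
\begin{itemize}
\item If $Y$ is a lens space whose Heegaard solid tori have cores
$g,g'\in H$, then
\begin{equation}\label{lens}
(g^{1/2}-g^{-1/2})(g'^{1/2}-g'^{-1/2})\,\Tor(Y)=\pm(1-\nu).
\end{equation}
\item Let $Y'$ be obtained by replacing a neighborhood of a knot
$\gamma\subset Y$ with the exterior of a knot $J\subset S^3$, the
meridian of $\gamma$ being glued to the longitude of $J$. Then
$H_1(Y')=H$ and
\begin{equation}\label{sat}
\Tor(Y')=\pm\Delta_J([\gamma])\,\Tor(Y),
\end{equation}
where $\Delta_J$ is the symmetrized Alexander polynomial.
\end{itemize}

\head{Seifert manifolds}Let $Y$ bound a negative definite star-shaped
plumbing $\Gamma$ whose legs have weights at most $-2$. For a
characteristic vector $\xi$, let $h(k)$ be the minimum of
$-(\xi(x)+x\cdot x)/2$ over the classes $x$ whose coefficient at the
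central vertex is $k$. By \cite{OSplumb},
\begin{equation}\label{dplumb}
d(Y,[\xi])=\frac{\xi^2+|\Gamma|}{4}-2\min_{k\in\Z}h(k).
\end{equation}
The legs are minimized independently. Let $K$ be the canonical class,
$K(E)=-E\cdot E-2$. If $\xi=K$ on a leg with Seifert invariant
$(\alpha,\omega)$, then this leg contributes $-\lceil
k\omega/\alpha\rceil$ to $h(k+1)-h(k)$ \cite[\S 11]{Nem}. This holds for
all $k\in\Z$, as both quantities drop by $\omega$ when $k$ increases by
$\alpha$.

Now let $Y=\Sigma(a_1,a_2,a_3)$, $A=a_1a_2a_3$ and $\xi=K$. There are
unique classes $\theta_i\in\frac1{a_i}\Z/\Z$ with
$\theta_1+\theta_2+\theta_3\equiv1/A$, and $\theta_i$ has denominator
exactly $a_i$. N\'emethi's result \cite{Nem} (see also \cite{CK}) says
that the minimum in \eqref{dplumb} may be taken over $k\ge0$, and that
\begin{equation}\label{hdef}
h(k)=\sum_{j=0}^{k-1}\Big(1+\frac jA-\sum_{i=1}^3\{j\theta_i\}\Big).
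\end{equation}
Here $\{x\}$ is the fractional part. The summands are integers, and they
are non-negative for $j\geq A$, so the minimum is attained at some
$k\le A$. For a rational number $\theta$ with denominator $a$ define
$$S_\theta(k)=\sum_{j=0}^{k-1}\Big(\frac{a-1}{2a}-\{j\theta\}\Big),$$
a function of period $a$. With $k_0=\frac12(A+1-\sum_i A/a_i)$, formula
\eqref{hdef} becomes
\begin{equation}\label{hsum}
h(k)+\frac{k_0^2}{2A}=\frac{(k-k_0)^2}{2A}+\sum_{i=1}^3S_{\theta_i}(k).
\end{equation}

\head{Complexity}Integers are written in binary unless we say otherwise.
Dedekind sums and the sums $\sum_{j<k}\lfloor j\theta\rfloor$ are
computed in polynomial time by their reciprocity laws. Therefore so is
each value $h(k)$ for a Brieskorn sphere, and so are $K^2+|\Gamma|$ and
$\lambda$, which are given by Dedekind sums \cite{NN}, \cite{NW}.

The problem {\sc Partition} asks whether given positive integers have a
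signed sum equal to zero. It is NP-complete, as is {\sc 3sat} \cite{GJ}.
Counting the subsets of a list of positive integers that have a given sum
is \#P-complete \cite{Sim}. We understand \#P-hardness with respect to
polynomial time Turing reductions.

\section{Hardness theorems and their applications}

The main result concerns Seifert homology spheres with three singular
fibers.

\begin{theorem}\label{main}
Given pairwise coprime integers $p,q,r\ge2$ and an integer $t$, it is
NP-complete to decide whether $d(\Sigma(p,q,r))\ge t$.
\end{theorem}

\begin{cor}
It is NP-complete to decide whether $\rank\HFred(\Sigma(p,q,r))\le t$.
\end{cor}
\begin{proof}
For $Y=\Sigma(p,q,r)$, the group $\HFred(-Y)$ lies in even degrees
\cite{OSplumb} and has the same rank as $\HFred(Y)$. Applying \eqref{key}
to $-Y$ gives
$$\rank\HFred(Y)=-\lambda(Y)-\tfrac12d(Y),$$
and $\lambda(Y)$ is computable in polynomial time.
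\end{proof}

In particular, unless $\mathrm{P}=\mathrm{NP}$, neither invariant is
given by a formula in polynomially many Dedekind sums, as the Casson
invariant is.

When $H_1$ is large, the right side of \eqref{key} is itself hard. In the
next theorem $\spinc=\spinc_0+h$ is specified by a cycle representing
$h$.

\begin{theorem}\label{sharp}
It is \#P-hard to compute $\chi(\HFred(Y,\spinc))$ from a triangulation
of a rational homology sphere $Y$ and a $\SpinC$ structure $\spinc$. This
holds even when $Y$ is homology cobordant to a lens space of odd order.
The same is true of the Seiberg--Witten invariant.
\end{theorem}
\begin{proof}
Let $c_1,\dots,c_n$ be positive integers, let $0\le c\le\sum c_i$, and
let $C$ be the number of subsets with sum $c$. Choose $D=1+2\sum c_i$ and
put
$$w_i=5^iD+c_i,\qquad w_i'=5^iD,\qquad w=c+\sum_i5^iD .$$
Let $J$ be the knot $6_1$. It is slice, and
$\Delta_J(t)=5-2t-2t^{-1}$. Consider
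$$\Pi(t)=\prod_{i=1}^n\Delta_J(t^{w_i})\,\Delta_J(t^{w_i'}).$$
For $\epsilon_i,\epsilon_i'\in\{0,\pm1\}$, the equation
$\sum(\epsilon_iw_i+\epsilon_i'w_i')=w$ holds if and only if
$\epsilon_i+\epsilon_i'=1$ for all $i$ and $\sum\epsilon_ic_i=c$. So the
coefficient of $t^w$ in $\Pi$ is $(-10)^nC$.

Let $L$ be the lens space given by a chain of $m$ unknots with framing
$-3$. Its order is $N=f_m$, where $f_0=1$, $f_1=3$ and
$f_{j+1}=3f_j-f_{j-1}$. Take the least $m$ for which $N$ is odd and
greater than $2\sum(w_i+w_i')$; it is polynomial in the input length. The
meridians of the chain represent $g^{f_0},\dots,g^{f_{m-1}}$ for a
generator $g$, and the first and last are the classes $g,g'$ of
\eqref{lens}. Every integer in $[0,N)$ is a combination of
$f_0,\dots,f_{m-1}$ with coefficients $0,1,2$. Hence the classes
$g^{w_i}$ and $g^{w_i'}$ are represented by disjoint knots, each a band
sum of at most $2m$ meridians, in a diagram of polynomial size. Replace a
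neighborhood of each of these $2n$ knots by the exterior of $J$, using
the blackboard framing, and call the result $Y$. A triangulation of $Y$
is obtained from the diagram in polynomial time.

Since $J$ is slice, inserting the exterior of a concordance to the unknot
gives a homology cobordism from $Y$ to $L$. Thus $Y$ and $L$ have the
same correction terms. Since $\HFred(L)=0$, subtracting the identities
\eqref{key} for the two manifolds shows that
$$X=\sum_h\chi(\HFred(Y,\spinc_0+h))\,h$$
equals $\Tor(L)-\Tor(Y)$ plus a multiple of $\nu$. Let $\delta$ be the
factor in front of $\Tor$ in \eqref{lens}. We have $\delta\nu=0$ and
$\Pi(1)=1$, so \eqref{lens} and \eqref{sat} give
$$\delta\,\Tor(Y)=\pm(\Pi(g)-\nu),\qquad
\delta X=\pm(1-\nu)\pm(\Pi(g)-\nu).$$
By the choice of $N$, the coefficient of $g^w$ in $\Pi(g)$ is
$(-10)^nC$, and $g^w\neq1$. The coefficient of $g^w$ in $\delta X$ is an
integer which differs from $\pm10^nC$ by $0$ or $\pm2/N$, so it equals
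$\pm10^nC$. It is also a signed sum of four values of $\chi(\HFred)$, in
$\SpinC$ structures that we can write down. Four values of the
Seiberg--Witten invariant likewise give the coefficient of $g^w$ in
$\delta\Tor(Y)$, and hence $C$.
\end{proof}

The binary notation in Theorem~\ref{main} is essential, as \eqref{hdef}
shows. With more singular fibers, the correction term is hard even for
plumbings written in unary, which can be triangulated in polynomial time.

\begin{theorem}\label{unary}
It is NP-hard to compute $d(Y,[\xi])$ for negative definite star-shaped
plumbings, even when the weights and $\xi$ are written in unary.
\end{theorem}
\begin{proof}
We use the encoding of {\sc 3sat} by incongruences due to Stockmeyer and
Meyer \cite[Problem AN2]{GJ}. Let an integer $k$ make the $i$th variable
true when the $i$th odd prime divides $k$. A clause fails on a union of
residue classes modulo a product of at most three of these primes. We get
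$M$ pairs $(a,c)$ with $0\le c<a$, where $M$ and $a\geq3$ are
polynomially bounded. If $V(k)$ is the number of pairs with $k\equiv
c\pmod a$, then the formula is satisfiable exactly when $\min V=0$.

A leg consisting of one vertex $E$ of weight $-a$, with $\xi(E)=2b-a$,
contributes $-\lfloor(k+b)/a\rfloor$ to $h(k+1)-h(k)$. Indeed, the
coefficient $\lfloor(k+b)/a\rfloor$ of $E$ is optimal for both $k$ and
$k+1$. Take $a$ such legs for each pair $(a,c)$. With
$b=-c-1,-c,\dots,a-c-2$ they contribute $-k$ plus a constant. Change the
two values $b=-c\pm1$ to $-c$. Over all pairs, these changes add
$V(k+1)-V(k)$.

Add two more legs, on which $\xi=K$, with
$\omega/\alpha=F_{2u}/F_{2u+1}$ and $\omega'/\alpha'=F_{2u}/F_{2u+2}$.
Here $F_j$ are the Fibonacci numbers, and $u$ is the least integer for
which $\alpha$ exceeds the product of the primes used. These legs have
length $u$ and weights $-2$ and $-3$, and
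$\omega/\alpha+\omega'/\alpha'=1-1/(\alpha\alpha')$. Give the central
vertex the weight $-M-1$, so that the plumbing is negative definite. For
a suitable value of $\xi$ on the central vertex, the function $G=h-V$
satisfies
$$G(k+1)-G(k)=1+\frac{k}{\alpha\alpha'}
-\Big\{-\frac{k\omega}{\alpha}\Big\}
-\Big\{-\frac{k\omega'}{\alpha'}\Big\}.$$
This integer is at most $0$ for $k<0$ and at least $0$ for
$k>-\alpha-\alpha'$. So $G$ takes its minimum at every $k$ with
$-\alpha-\alpha'<k\le0$, and this range contains a full period of $V$.
Hence $\min h=G(0)+\min V$. As $G(0)$ and $\xi^2$ are computable in
polynomial time, \eqref{dplumb} finishes the proof.
\end{proof}

\section{Proof of the main theorem}

We will store an instance of {\sc Partition} in the continued fraction of
$\theta_1$, and use $\theta_2$ to impose a congruence. The number
$\theta_3$ is then determined, and the main work is to keep its
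contribution to \eqref{hsum} under control.

Let $\|x\|$ be the distance from $x$ to $\Z$, and put
$$\psi(x)=\tfrac12\{x\}(1-\{x\})=\tfrac12\|x\|(1-\|x\|).$$
This function is even and $\frac12$-Lipschitz, and
$\frac14\|x\|\le\psi(x)\le\frac12\|x\|$. We call a reduced fraction
$P/Q$, with $Q\ge1$, \emph{$L$-close} to $\theta$ if
$0<Q|Q\theta-P|<1/L$. All constants implied by $O(\cdot)$ are absolute.

\begin{lemma}\label{saw}
Let $\theta$ have denominator $a\ge2$, and let $L\ge2$. For all $k\ge0$,
$$S_\theta(k)=\sum_{P/Q}\frac{\psi(kQ\theta)}{Q(Q\theta-P)}+O(L\log a),$$
where the sum is over the fractions $L$-close to $\theta$.
\end{lemma}
\begin{proof}
By periodicity we may assume $0<\theta<1$ and $k<a$. Then $S_\theta(k)$
differs by $O(1)$ from
$S^*_\theta(k)=\sum_{j=1}^k(\frac12-\{j\theta\})$. Put $k'=\lfloor
k\theta\rfloor$. Counting lattice points in a rectangle gives
$\sum_{j=1}^k\lfloor j\theta\rfloor+\sum_{i=1}^{k'}\lfloor
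i/\theta\rfloor=kk'$, which rearranges to
$$S^*_\theta(k)+S^*_{\{1/\theta\}}(k')
=\frac{\psi(k\theta)}{\theta}-\frac{\{k\theta\}}2 .$$
Iterate this, with $x_0=\theta$, $x_{i+1}=\{1/x_i\}$, $n_0=k$ and
$n_{i+1}=\lfloor n_ix_i\rfloor$. The process stops after $O(\log a)$
steps, and
$$S^*_\theta(k)=\sum_i(-1)^i\frac{\psi(n_ix_i)}{x_i}+O(\log a).$$
The convergents $P_i/Q_i$ of $\theta$ satisfy
$\delta_i:=x_0\cdots x_i=(-1)^i(Q_i\theta-P_i)$ and
$1/(Q_i\delta_i)=1/x_i+Q_{i-1}/Q_i$. Since $x_ix_{i+1}<\frac12$,
induction gives $0\le k\delta_{i-1}-n_i\le4$, so
$|k\delta_i-n_ix_i|\le4x_i$. Hence the $i$th term above is
$$\frac{\psi(kQ_i\theta)}{Q_i(Q_i\theta-P_i)}+O(1).$$
It is $O(L)$ unless $P_i/Q_i$ is $L$-close. By Legendre's theorem every
$L$-close fraction is a convergent.
\end{proof}

The next lemma will keep unwanted close fractions away from $\theta_3$.

\begin{lemma}\label{lift}
Let $q=\ell^N$, where $\ell$ is a prime greater than $2\log_2q+3$, and
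let $x_0$ be prime to $\ell$. In time polynomial in $\ell$ one can find,
from $x_0\bmod q$, an integer $x\equiv x_0\pmod q$ such that
$$u\equiv xv\pmod{q^2},\quad uv\ne0\qquad\Longrightarrow\qquad
|uv|\ge\frac{q^2}{3\ell}.$$
\end{lemma}
\begin{proof}
For integers $t$ with $|t|\le\lceil\log_2q\rceil$, consider the Euclidean
norms $|(u,v)|_t^2=4^tu^2+4^{-t}v^2$. There are fewer than $\ell$ of
them, and all have the standard area form. We construct
$x_1,\dots,x_N$ so that every non-zero vector of the lattice
$$\Lambda_i=\{(u,v): u\equiv x_iv\pmod{q\ell^i}\}$$
has squared length at least $\ell^{2i-1}$ in each norm. This is true for
$i=0$, because a vector of $\Lambda_0$ either has $uv\ne0$ or is
divisible by $q$.

Given $x_i$ with $i<N$, find a shortest vector $z_t\in\Lambda_i$ for each
norm by Gauss reduction. The choices $x_{i+1}=x_i+eq\ell^i$ with $0\le
e<\ell$ give $\ell$ distinct sublattices of index $\ell$. A primitive
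vector lies in at most one of them, so we may choose $\Lambda_{i+1}$ to
contain no $z_t$. A non-zero vector $z\in\Lambda_{i+1}$ is then either a
multiple of $\ell z_t$ or independent of $z_t$. In the second case
$|z|_t^2\ge|z|_t|z_t|_t\ge q\ell^i$. In both cases
$|z|_t^2\ge\ell^{2i+1}$.

Take $x=x_N$. In the implication we may assume $|u|,|v|\le q^2$. Choose
$t$ with $4^t$ within a factor of $2$ of $|v/u|$. Then
$q^2/\ell\le|(u,v)|_t^2\le\frac52|uv|$.
\end{proof}

Let $c_0,\dots,c_{n-2}$ be an instance of {\sc Partition} of length $s$.
We may assume that $s$ is larger than any fixed constant and that $n\le
s$. Put
$$c_{n-1}=c_n=c_0+\dots+c_{n-2},\qquad \beta=3^s,\qquad B=\beta^2,\qquad
W_j=\sum_{i=j}^nc_iB^{i-j}.$$

\begin{lemma}\label{gap}
If the instance is solvable, there is $y\in\Z^n$ with
$$\sum_{j=1}^n|y_j|\le\frac{n(B+1)}2,\qquad
\sum_{j=1}^ny_j\frac{W_j}{W_0}\in\frac12+\Z .$$
Conversely, the instance is solvable if there is $y\in\Z^n$ with
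$$\sum_{j=1}^n|y_j|<(B-2)\Big(\frac n2+1\Big),\qquad
\Big\|\sum_{j=1}^ny_j\frac{W_j}{W_0}-\frac12\Big\|<\frac1{2W_0}.$$
\end{lemma}
\begin{proof}
Let $\sigma_0,\dots,\sigma_n\in\frac12+\Z$ and
$y_j=B\sigma_{j-1}-\sigma_j$. The $y_j$ are integers, and
$W_j=c_j+BW_{j+1}$ gives
$$\sum_{j=1}^ny_jW_j=\sigma_0W_0-\sum_{j=0}^nc_j\sigma_j .$$
A solution provides $\sigma_j=\pm\frac12$ with $\sum c_j\sigma_j=0$,
which proves the first claim.

For the converse, the second inequality forces $\sum y_jW_j=\sigma_0W_0$
for some $\sigma_0\in\frac12+\Z$. Define
$\sigma_j=B\sigma_{j-1}-y_j\in\frac12+\Z$. Then $\sum c_j\sigma_j=0$, so
$|\sigma_n|\le\sum_{j<n}|\sigma_j|$ and
$$\sum|y_j|\ge(B-2)\sum_{j<n}|\sigma_j|.$$
It follows that $\sigma_j=\pm\frac12$ for $j<n$. The sum $\sum_{j\le
n-2}c_j\sigma_j=-c_n(\sigma_{n-1}+\sigma_n)$ is then a multiple of $c_n$
of absolute value at most $c_n/2$, so it vanishes.
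\end{proof}

\head{Construction of the manifold}Let $q_0=B^3W_0$. Choose a prime
$\ell$ between $10\log_2q_0$ and $30\log_2q_0$, and let $q$ be the least
power of $\ell$ with $q\ge q_0$. Then Lemma~\ref{lift} applies, and
$\ell$ and $\log q$ are polynomial in $s$. Put $m=n+4$, and choose
integers $w_1,\dots,w_{m-1}$ prime to $\ell$ with
$$w_1=2,\quad w_2=\beta,\quad
\Big|w_{j+2}-\frac{qW_j}{W_0}\Big|\le1\ \ (1\le j\le n),\quad
w_{m-1}=-2 .$$
For $1\le j\le m-2$ let $x_j\equiv w_{j+1}w_j^{-1}\pmod q$ be given by
Lemma~\ref{lift}. Put $x_{m-1}=0$; the implication in that lemma holds
trivially for this value.

Define vectors $v_j=(P_j,Q_j)$ and integers $R_j=Q_j+qP_j$ by
$$v_{-1}=(-1,0),\qquad v_0=(0,1),\qquad
v_{j+1}=b_jv_j-v_{j-1}\quad(0\le j\le m).$$
Here $b_0=b_m=2$, and for $1\le j\le m-1$ the integer
$b_j\in[q^2,2q^2)$ is chosen so that
$$R_{j+1}\equiv x_jR_j\pmod{q^2}.$$
This is possible because $R_1=q+2$, and inductively $R_j\equiv Q_j\equiv
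w_j\pmod q$ is a unit for $1\le j\le m-1$. Note that
$P_{j+1}Q_j-P_jQ_{j+1}=1$.

Since $q^2$ divides $R_m$, the number $r=Q_m/q$ is an integer and
$r\equiv-P_m\pmod q$. Put $p=Q_{m+1}$. Then $p,q,r$ are pairwise coprime,
$p,r\ge q$, and $A=pqr=pQ_m\geq q^4$. The number
$$\phi=\frac{P_m}{Q_m}+\frac1q=\frac{P_m+r}{qr}$$
lies in $\frac1r\Z$, and $P_{m+1}/p+1/q-\phi=1/A$. So for
$\Sigma(p,q,r)$ we have
$$\theta_1=P_{m+1}/p,\qquad\theta_2=1/q,\qquad\theta_3=-\phi .$$
All of this takes time polynomial in $s$. We also record that
$p\equiv-Q_{m-1}\equiv2$ and $pr\equiv-pP_m\equiv1\pmod q$. Hence the
multiple $k^*=p(q-1)(r-1)/2$ of $p$ satisfies
\begin{equation}\label{kstar}
k^*\equiv\frac{q+1}2\pmod q,\qquad k^*-k_0=\frac{p+Q_m-1}2\le p .
\end{equation}

Put $\eta_j=Q_j\theta_1-P_j$ and $\eta_j'=Q_jP_m/Q_m-P_j$. Both sequences
satisfy the recursion of the $v_j$. They decrease to $\eta_{m+1}=0$ and
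$\eta_m'=0$ respectively, and $\eta_m=1/p$. From
$Q_{j+1}\eta_j-Q_j\eta_{j+1}=1$, and the same identity for $\eta'$, we
get for $1\le j\le m-1$
\begin{equation}\label{eta}
b_j-2<\frac1{Q_j\eta_j}\le b_j,\qquad
b_j-2<\frac1{Q_j\eta_j'}\le b_j,\qquad Q_{j+1}\eta_j'\le2 .
\end{equation}

\begin{lemma}\label{close}
Let $L=24\ell$. The fractions $L$-close to $\theta_1$ are $P_j/Q_j$ for
$1\le j\le m-1$. The only fraction $L$-close to $\phi$ is $1/2$.
\end{lemma}
\begin{proof}
We have $\theta_1=[0;1,1,b_1-2,1,b_2-2,\dots,1,b_{m-1}-2,2]$, and
$P_j/Q_j$ is the convergent preceding $b_j-2$. This gives the first
claim. Next, $\phi=\frac12+\frac1q+\frac12\eta_1'$ and $0<\eta_1'\le
q^{-2}$, so $1/2$ is $L$-close to $\phi$.

Let $P/Q$ be any fraction $L$-close to $\phi$. Put $X=qQ$, $Z=qP-Q$ and
$E=XP_m/Q_m-Z=q(Q\phi-P)$. Then
$$0<X|E|<q^2/L,\qquad X+qZ\equiv0\pmod{q^2}.$$
Suppose first that $X\eta_1'<Q_1|E|$. Since $Q_1=2$ and
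$1/\eta_1'<4q^2$, we get $X^2<8q^4/L$, so $Q\le q/8$. If $P/Q\ne1/2$,
then
$$\Big|\frac PQ-\phi\Big|\ge\frac1{2Q}-\frac2q\ge\frac1{4Q},$$
which contradicts closeness. So $P/Q=1/2$ in this case.

Otherwise, since $\eta_m'=0$, there is $j$ with $1\le j\le m-1$ and
$$X\eta_j'\ge Q_j|E|,\qquad X\eta_{j+1}'<Q_{j+1}|E| .$$
The integers $u_i=Q_iZ-P_iX=X\eta_i'-Q_iE$ then satisfy
$$|u_ju_{j+1}|\le4X|E|\,Q_{j+1}\eta_j'\le8X|E|<\frac{q^2}{3\ell}.$$
Also $(Z,X)=u_jv_{j+1}-u_{j+1}v_j$, so $u_jR_{j+1}\equiv
u_{j+1}R_j\pmod{q^2}$. That is, $u_{j+1}\equiv x_ju_j\pmod{q^2}$. By the
choice of $x_j$ we have $u_ju_{j+1}=0$. Thus $(Z,X)=cv_i$ for an integer
$c\neq0$ and $i\in\{j,j+1\}$, and $i\ne m$ because $E\ne0$. As $R_i$ is a
unit, $q^2$ divides $c$. Then $X|E|=c^2Q_i\eta_i'\ge q^4/b_i>q^2/2$ by
\eqref{eta}, a contradiction.
\end{proof}

\begin{lemma}\label{formula}
Define
$$\Phi(k)=\frac{(k-k_0)^2}{2A}+\sum_{j=1}^{m-1}b_j\psi(k\eta_j)
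+\frac q4\Big\|\frac kq\Big\| .$$
For all $k\ge0$ we have
$$h(k)+\frac{k_0^2}{2A}=\big(1+O(1/q)\big)\Phi(k)+O(\ell\log A).$$
\end{lemma}
\begin{proof}
Direct summation gives $S_{\theta_2}(k)=q\psi(k/q)$. By Lemmas~\ref{saw}
and \ref{close} and by \eqref{eta},
$$S_{\theta_1}(k)=\sum_{j=1}^{m-1}b_j\psi(k\eta_j)+O(\ell\log A),\qquad
S_{\theta_3}(k)=-\frac q4\psi(2k\phi)+O(\ell\log A);$$
here we used $1/(2(2\phi-1))=q/4+O(1)$. Now $2k\phi\equiv
2k/q+k\eta_1-2k/A\pmod1$ and $2k_0/A=1+O(1/q)$. Therefore
$$\frac q4\psi(2k\phi)=\frac q4\psi\Big(\frac{2k}q\Big)
+O\Big(q\|k\eta_1\|+\frac{q|k-k_0|}A+1\Big).$$
The error is $O(\Phi(k)/q+1)$, because $b_1\ge q^2$, $A\ge q^4$, and all
terms of $\Phi$ are non-negative. Finally,
$\psi(z)-\frac14\psi(2z)=\frac14\|z\|$ for every $z$. Substitute these
formulas into \eqref{hsum}.
\end{proof}

\begin{lemma}\label{dichotomy}
If the instance is solvable, then $\Phi(k)\le nB/4+O(n\beta)$ for some
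$k\ge0$. If it is not, then $\Phi(k)>(n+1)B/4$ for all $k$.
\end{lemma}
\begin{proof}
Suppose that the instance is solvable, and let $y_3,\dots,y_{n+2}$ be the
entries of the vector given by Lemma~\ref{gap}. By \eqref{kstar} and the
choice of the $w_j$, the integer $k^*+\sum_{j=3}^{n+2}y_jQ_j$ is
congruent modulo $q$ to a number of size $O(nB)$. Since $Q_2\equiv\beta$,
there is $y_2=O(n\beta)$ such that
$$k=k^*+\sum_{j=2}^{m-2}y_jQ_j$$
satisfies $q\|k/q\|\le\beta$. Put $y_1=y_{m-1}=0$. We have $|k-k^*|\le
p$, so $k\ge0$ and $(k-k_0)^2/2A\le2p/Q_m\le4$. Further,
$k^*\eta_j\in\Z$ and $Q_i\eta_j\equiv Q_j\eta_i\pmod1$, so
$$k\eta_j\equiv\sum_{i\le j}y_iQ_i\eta_j+\sum_{i>j}y_iQ_j\eta_i\pmod 1.$$
The ratios $Q_i/Q_j$ with $i<j$ and $\eta_i/\eta_j$ with $i>j$ that occur
here are at most $2/q^2$. By \eqref{eta},
$b_j\psi(k\eta_j)\le\frac12|y_j|+O(1)$ for $1\le j\le m-1$. Summing gives
the first claim.

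Conversely, suppose that $\Phi(k)\le(n+1)B/4$. For $-1\le j\le m+1$
choose $\epsilon_j\equiv k\eta_j\pmod1$ with $|\epsilon_j|\le\frac12$.
Then $\epsilon_{-1}=\epsilon_{m+1}=0$, and the numbers
$$y_j=b_j\epsilon_j-\epsilon_{j-1}-\epsilon_{j+1}\qquad(0\le j\le m)$$
are integers. The recursion for $Q_j$ gives
$$\sum_{j=0}^my_jQ_j=p\,\epsilon_m\equiv k\pmod p .$$
For $1\le j\le m-1$ we have $|\epsilon_j|=O(nB/q^2)$, so
$b_j|\epsilon_j|=2b_j\psi(k\eta_j)+b_j\epsilon_j^2\le2b_j\psi(k\eta_j)+1$.
Also $|y_0|,|y_m|\le2$. Hence
$$\sum_{j=0}^m|y_j|\le\frac{(n+1)B}2+O(n)<(B-2)\Big(\frac n2+1\Big).$$

Write $k=k^*+up+\sum_{j=0}^my_jQ_j$. The first term of $\Phi$, together
with \eqref{kstar} and $A\le p^2$, gives $u=O(nB)$. Modulo $q$, the
numbers $p,Q_0,Q_1,Q_2,Q_{m-1},Q_m$ are congruent to $2,1,2,\beta,-2,0$.
Therefore
$$k\equiv\frac q2+q\sum_{j=1}^ny_{j+2}\frac{W_j}{W_0}+O(nB\beta)\pmod q .$$
The last term of $\Phi$ gives $q\|k/q\|=O(nB)$. Since $q\ge B^3W_0$, we
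conclude that
$$\Big\|\sum_{j=1}^ny_{j+2}\frac{W_j}{W_0}-\frac12\Big\|
=O\Big(\frac{n\beta}{B^2W_0}\Big)<\frac1{2W_0}.$$
By Lemma~\ref{gap} the instance is solvable.
\end{proof}

\head{Proof of Theorem \ref{main}}The problem is in NP: by
\eqref{dplumb}, a certificate is an integer $0\le k\le A$ with $h(k)$
small enough, and it can be checked in polynomial time.

For hardness, start from an instance of {\sc Partition} and construct
$p,q,r$ as above. The quantities $n$ and $\ell\log A$ are polynomial in
$s$, while $B=\beta^2=9^s$. For large $s$, Lemmas~\ref{formula} and
\ref{dichotomy} therefore show that the instance is solvable if and only
if
$$\min_{k\ge0}h(k)+\frac{k_0^2}{2A}\le\frac{nB}4+\frac B8 .$$
By \eqref{dplumb} this is equivalent to $d(\Sigma(p,q,r))\ge t$, where
$$t=\Big\lceil\frac{K^2+|\Gamma|}4+\frac{k_0^2}A-\frac{nB}2-\frac B4
\Big\rceil$$
is computable in polynomial time. The finitely many instances with small
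$s$ are solved directly. \qed

\end{document}
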